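\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\RHom}{\mathbb R\!\Hom}
\newcommand{\Rlim}{\mathbb R\!\lim\nolimits}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\T}{\mathscr T}
\newcommand{\I}{\mathscr I}
\newcommand{\W}{\mathscr W}
\newcommand{\U}{\mathcal U}
\newcommand{\uu}{\mathfrak u}
\newcommand{\bb}{\mathfrak b}
\newcommand{\kk}{\mathbf k}
\newcommand{\D}{\mathsf D}
\newcommand{\Ddg}{\mathsf D_{\mathrm{dg}}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
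\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{applemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A sharp derived Gabriel-Popescu theorem]{A derived Gabriel-Popescu theorem with necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the t-exact localizations of derived dg-categories of nonpositive dg-categories. For non-degenerate t-structures, we remove well generation from the derived Gabriel-Popescu theorem of Genovese and Ramos Gonz\'alez, and we determine exactly which dg-functors induce such a localization. For arbitrary t-structures, the characterization involves directed homotopy colimits. Its natural version in terms of coproducts and the heart alone depends on set theory: it holds if the constructible universe has no Mahlo cardinal, and it fails if there is a weakly compact cardinal. As an application, a weakly compact cardinal yields a ring over which the coacyclic complexes of Positselski and of Becker differ.
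\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the \emph{Gabriel-Popescu theorem} \cite{GP}, an abelian category is an exact localization of a module category precisely when it has coproducts, exact directed colimits (AB5) and a set of generators. Local presentability is a consequence of these axioms. Lowen \cite{Low} made the theorem sharp in a second way, by finding all the linear functors $\uu\to\mathfrak G$ which present a Grothendieck category $\mathfrak G$ as an exact localization of $\Mod(\uu)$. Such functors need only be full and faithful locally.

In the derived setting, abelian categories are replaced by \emph{t-dg-categories}, that is, pretriangulated dg-categories with a t-structure. Module categories are replaced by the derived dg-categories $\Ddg(\uu)$, where $\uu$ is small and has cohomology in nonpositive degrees. Genovese and Ramos Gonz\'alez \cite[Theorem 3.2.1]{GR} proved that a t-dg-category $\A$ is a t-exact localization of $\Ddg(\tau_{\le0}\U)$ under five assumptions: $H^0(\A)$ is well generated, the t-structure is non-degenerate, cohomology preserves coproducts, the heart is AB5, and $\U$ is a full subcategory of generators. They left open the characterization of all t-exact localizations.

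The closest other results are due to Lurie. He proves the analogous theorem for a full generating subcategory of a separated Grothendieck prestable $\infty$-category \cite[Theorem C.2.1.6]{SAG}. He also identifies Grothendieck prestable $\infty$-categories, separated or not, with the accessible left exact localizations of categories of connective modules \cite[\S C.2.4]{SAG}. Both results assume presentability. Both also assume exactness of filtered homotopy colimits, which is a condition on the enhancement, whereas the assumptions of \cite{GR} refer only to the homotopy category. Laking \cite[Theorem 4.6]{Lak} showed that the two kinds of condition agree for non-degenerate t-structures on compactly generated categories. Related questions are raised in \cite[Questions 5.4 and 5.5]{ParS}.

Our goal is to remove from the theorem of \cite{GR} every assumption that is not forced by its conclusion. Well generation and fullness can be removed, with the remaining conditions still stated in cohomology. Whether this can be done for non-degeneracy in the expected way turns out to depend on large cardinals.

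\subsection*{Structure of the paper}
In \S\ref{sec:prelim} we collect what we need on localizations and homotopy colimits. The results are stated in \S\ref{sub:statements}. The first one, proved in \S\ref{sub:proofA}, extends the theorem of \cite{GR} and is the derived form of Lowen's.

\begin{theorem*}[Theorem \ref{thm:A}]
Let $\A$ be a non-degenerate t-dg-category with coproducts, such that cohomology preserves coproducts and the heart is AB5. A dg-functor $j\colon\uu\to\A$ from a small nonpositive dg-category induces a t-exact localization $\Ddg(\uu)\to\A$ if and only if its image is a set of generators and it is locally full and locally faithful on $H^n$ for all $n\le0$.
\end{theorem*}

It follows that well generation and the existence of generators imply each other under the other assumptions of \cite{GR} (Corollary \ref{cor:giraud}). In \S\ref{sub:proofB} we drop non-degeneracy and obtain the characterization left open in \cite{GR}.

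\begin{theorem*}[Theorem \ref{thm:B}]
A t-dg-category is a t-exact localization of some $\Ddg(\uu)$ if and only if its underlying dg-category is a localization of a derived dg-category, $\bigcap_n\A_{\ge n}=0$, and $\A_{\ge0}$ is closed under directed homotopy colimits.
\end{theorem*}

In the well generated case this is a dg version of Lurie's classification; here no accessibility is required. One would like to replace its last condition by two conditions on $H^0(\A)$: that $\A_{\ge0}$ is closed under coproducts, and that the heart is AB5. We settle this in \S\ref{sub:proofC}.

\begin{theorem*}[Theorem \ref{thm:C}, Corollary \ref{cor:indep}]
This replacement is valid if G\"odel's constructible universe $L$ has no Mahlo cardinal. If there is a weakly compact cardinal, it is invalid, even for compactly generated categories.
\end{theorem*}

We do not determine the exact consistency strength of a counterexample, which lies between these two bounds. In \S\ref{sub:application} we apply the same construction to coderived categories. Two combinatorial lemmas are proved in Appendix \ref{app}.

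\section{Localizations and t-structures}\label{sec:prelim}

We work over a commutative dg-ring $\kk$ concentrated in nonpositive degrees, with $H^0(\kk)\neq0$. Hom complexes, coproducts and diagrams are small. If smallness refers to a Grothendieck universe, all cardinals below are taken in that universe.

\subsection{Dg-modules and localizations}
For a pretriangulated dg-category $\A$ we write $\T=H^0(\A)$. A quasi-functor and the induced triangulated functor are denoted by the same letter. Diagrams in $\A$ are taken in its dg-nerve, which is a stable $\infty$-category, and $\colim$ means homotopy colimit. If $\T$ has coproducts, then all colimits exist, exact functors preserving coproducts preserve colimits, and localizing subcategories are closed under colimits \cite[Proposition 1.4.4.1]{HA}.

For a small dg-category $\bb$, let $\Ddg(\bb)$ be the dg-category of h-projective right modules, let $\D(\bb)$ be its homotopy category, and put $h_B=\bb(-,B)$. A \emph{localization} is a quasi-functor with a quasi-fully faithful right adjoint. If $\T$ is well generated, then $\A$ is a localization of some $\Ddg(\bb)$. This is Porta's theorem \cite{Por}, in the enhanced form of \cite[\S3]{LRG}.

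\begin{lemma}\label{lem:adjoint}
Suppose that $\T$ has coproducts, and let $j\colon\bb\to\A$ be a dg-functor with $\bb$ small. Then
\[
G\colon\A\to\Ddg(\bb),\qquad X\mapsto\A(j(-),X)
\]
has a left adjoint $F$. We have $Fh_B\cong jB$, and the unit $h_B\to GFh_B$ is given by $j$.
\end{lemma}
\begin{proof}
Consider the $M\in\Ddg(\bb)$ for which the left $\A$-module $X\mapsto\Hom_\bb(M,\A(j(-),X))$ is quasi-representable. They include $h_B$, with representing object $jB$. They are closed under shifts and coproducts, and under cones by the derived Yoneda lemma. Hence every $M$ has this property, and $G$ has a left adjoint by \cite[Proposition 7.1]{Gen}.
\end{proof}

When $j$ is the inclusion of a full subcategory $\B$, we write $F_\B\dashv G_\B$. The next lemma is the derived form of a standard fact on dense functors \cite[Chapter 5]{Kel}.

\begin{lemma}\label{lem:dense}
Let $F'\colon\Ddg(\bb)\to\A$ be a localization, and let $\B\subseteq\A$ be a small full dg-subcategory containing all the $F'h_B$. Then $G_\B$ is quasi-fully faithful.
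\end{lemma}
\begin{proof}
After a cofibrant replacement of $\bb$, the quasi-functor $B\mapsto F'h_B$ is a dg-functor $\ell\colon\bb\to\B$ \cite{Toe}. The right adjoint of $F'$ is $G'=\Res_\ell G_\B$. The functor $\Res_\ell$ has a right adjoint $C$, given by $C(N)(Z)=\RHom_\bb(G'Z,N)$ for $Z\in\B$. The unit $G_\B Y\to CG'Y$, evaluated at $Z$, is the quasi-isomorphism $\A(Z,Y)\to\RHom_\bb(G'Z,G'Y)$. Therefore $\Res_\ell$ induces bijections $\Hom(G_\B X,G_\B Y)\to\Hom(G'X,G'Y)$. Since $G'$ is fully faithful, so is $G_\B$.
\end{proof}

\subsection{t-structures and homotopy colimits}
Let $\A$ be a t-dg-category. We use cohomological indexing, with heart $\T^\heartsuit$ and cohomology functors $H^n_t\colon\T\to\T^\heartsuit$. A dg-category $\uu$ is \emph{nonpositive} if its hom complexes have no cohomology in positive degrees. The letter $\uu$ always denotes a small nonpositive dg-category. We give $\Ddg(\uu)$ its canonical t-structure, whose heart is $\Mod(H^0\uu)$, and we put $y_U=H^0(h_U)$.

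\begin{definition}
The t-structure on $\A$ is \emph{non-degenerate} if the $H^n_t$ jointly detect zero objects, and \emph{right non-degenerate} if $\bigcap_n\T_{\ge n}=0$. Suppose that $\T$ has coproducts. The t-structure is \emph{smashing} if $\T_{\ge0}$ is closed under coproducts, and \emph{homotopically smashing} \cite{SSV} if $\T_{\ge0}$ is closed under colimits indexed by directed posets. A \emph{set of generators} is a set $\U$ of objects of $\T_{\le0}$ such that, for each $X\in\T_{\le0}$, the maps $H^0_t(x)$ with $x\colon U\to X$ and $U\in\U$ are jointly epimorphic.
\end{definition}

By truncation, the last condition then holds for all $X\in\T$. For a smashing t-structure, the truncations and the functors $H^n_t$ preserve coproducts. For a non-degenerate t-structure, membership in $\T_{\le0}$ and in $\T_{\ge0}$ is detected by cohomology.

\begin{lemma}\label{lem:Hcolim}
Suppose that $\T$ has coproducts, $H^0_t$ preserves them and $\T^\heartsuit$ is AB5. Then the $H^n_t$ preserve directed colimits. In particular, if the t-structure is non-degenerate, then it is homotopically smashing.
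\end{lemma}
\begin{proof}
Fix a directed poset $J$ and consider the natural maps $\varinjlim_JH^n_t(X_i)\to H^n_t(\colim_JX)$. Both sides are cohomological functors of the diagram $X$ and preserve coproducts. So the diagrams for which these maps are invertible for all $n$ form a localizing subcategory. It contains the free diagrams $i_!Y$, which are constant with value $Y$ on $\{i'\ge i\}$ and zero elsewhere. Every diagram is the colimit of its bar resolution, whose terms are coproducts of free diagrams.
\end{proof}

\begin{lemma}\label{lem:necessary}
Let $F\colon\Ddg(\uu)\to\A$ be a t-exact localization. Then $\T$ has coproducts, and the t-structure is right non-degenerate, homotopically smashing and smashing. The heart is AB5, and the $Fh_U$ form a set of generators.
\end{lemma}
\begin{proof}
The right adjoint $G$ is left t-exact, and a diagram $X$ in $\A$ has colimit $F(\colim GX)$. Hence $\T_{\ge0}$ is closed under coproducts and directed colimits. It follows that directed colimits of objects of the heart stay in the heart. They preserve triangles, so the heart is AB5. If $X\in\bigcap_n\T_{\ge n}$, then $GX=0$ and so $X=0$. Finally, any $X\in\T_{\le0}$ is isomorphic to $F\tau_{\le0}GX$. Applying $F$ to a map $\bigoplus h_{U_i}\to\tau_{\le0}GX$ which is onto on $H^0$ gives the last claim.
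\end{proof}

\section{Gabriel-Popescu theorems for t-structures}

\subsection{The setup}
The following assumptions are those of \cite[Setup 3.1.1]{GR}, without well generation and without generators.

\begin{setup}\label{setup}
$\A$ is a t-dg-category such that:
\begin{itemize}
\item $\T$ has coproducts and $H^0_t$ preserves them;
\item the t-structure is non-degenerate;
\item the heart is AB5.
\end{itemize}
\end{setup}

\begin{definition}
Let $j\colon\uu\to\A$ be a dg-functor. A family $(v_i\colon V_i\to V)$ in $H^0\uu$ is a \emph{cover} if the maps $H^0_t(jv_i)$ are jointly epimorphic. An $H^0\uu$-module $N$ is \emph{negligible} if for every $V$ and every $z\in N(V)$ there is a cover $(v_i)$ of $V$ with $zv_i=0$ for all $i$.
\end{definition}

Submodules of negligible modules are negligible. Covers compose, so finite direct sums of negligible modules are negligible too. For $U\in\uu$ and $n\in\mathbb Z$, the dg-functor $j$ induces a morphism of $H^0\uu$-modules
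\[
j^n_U\colon H^n\uu(-,U)\longrightarrow H^n\A(j(-),jU).
\]

\subsection{Statement of the results}\label{sub:statements}

\begin{theorem}[The non-degenerate case]\label{thm:A}
Let $\A$ be as in Setup \ref{setup}, let $j\colon\uu\to\A$ be a dg-functor, and let $F\dashv G$ be the adjunction of Lemma \ref{lem:adjoint}. Then $F$ is t-exact and $G$ is quasi-fully faithful if and only if the following conditions hold.
\begin{itemize}
\item[(G)] The objects $jU$ form a set of generators.
\item[(F)] The cokernel of $j^n_U$ is negligible for all $U$ and all $n\le0$.
\item[(FF)] The kernel of $j^n_U$ is negligible for all $U$ and all $n\le0$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:recover}
If $\U$ is a full subcategory of generators and $\uu=\tau_{\le0}\U$, then $j^n_U$ is invertible for $n\le0$. This gives the localization of \cite[Theorem 3.2.1]{GR} without assuming well generation. If $\uu$ is an ordinary linear category mapping to the heart, only $n=0$ matters, and the conditions are the ones with the same names in \cite{Low}.
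\end{remark}

\begin{theorem}[The general case]\label{thm:B}
A t-dg-category $\A$ is a t-exact localization of some $\Ddg(\uu)$ if and only if the following conditions hold.
\begin{itemize}
\item[(a)] The dg-category $\A$ is a localization of $\Ddg(\bb)$ for some small dg-category $\bb$, not necessarily nonpositive. This is automatic if $\T$ is well generated.
\item[(b)] The t-structure is right non-degenerate.
\item[(c)] The t-structure is homotopically smashing.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:giraud}
For a non-degenerate t-dg-category $\A$, the following are equivalent.
\begin{enumerate}
\item $\A$ is a t-exact localization of some $\Ddg(\uu)$.
\item $\A$ satisfies Setup \ref{setup} and has a set of generators.
\item $\A$ satisfies Setup \ref{setup} and $\T$ is well generated.
\end{enumerate}
\end{corollary}

By Lemma \ref{lem:necessary}, the natural extension of this corollary to arbitrary t-structures is the following statement.
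\begin{quote}
(GP)\quad \emph{A t-dg-category with well generated homotopy category is a t-exact localization of some $\Ddg(\uu)$ if and only if its t-structure is right non-degenerate and smashing and its heart is AB5.}
\end{quote}

\begin{theorem}\label{thm:C}\leavevmode
\begin{enumerate}
\item Let $\A$ be a t-dg-category with coproducts, whose t-structure is smashing with AB5 heart but is not homotopically smashing. Then $\T_{\ge0}$ fails to be closed under colimits indexed by some ordinal $\lambda$. The least such $\lambda$ is a regular cardinal larger than $\aleph_\omega$, and it is a Mahlo cardinal in $L$.
\item Suppose that there is a weakly compact cardinal. Then there is a t-dg-category with compactly generated homotopy category whose t-structure is right non-degenerate and smashing, has a set of generators and a Grothendieck heart, and is not homotopically smashing.
\end{enumerate}
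\end{theorem}

\begin{corollary}\label{cor:indep}
Statement \textup{(GP)} holds if $L$ has no Mahlo cardinal, and fails if there is a weakly compact cardinal. It is therefore independent of \textup{ZFC}, provided that a weakly compact cardinal is consistent with \textup{ZFC}. With no set-theoretic assumption, it holds for those $\A$ in which $\T_{\ge0}$ is closed under $\aleph_{\omega+1}$-directed colimits.
\end{corollary}
\begin{proof}
Combine Lemma \ref{lem:necessary} with Theorems \ref{thm:B} and \ref{thm:C}. If ZFC is consistent, it has a model of $V=L$ without Mahlo cardinals. For the last claim, note that a regular cardinal larger than $\aleph_\omega$ is an $\aleph_{\omega+1}$-directed poset.
\end{proof}

\subsection{The proof in the non-degenerate case}\label{sub:proofA}
Brown representability is not available at the outset, so we cannot use derived injectives as \cite{GR} does. We compare $F$ with the functor it induces on hearts.

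\subsubsection{The comparison morphisms}
Both sides of the equivalence in Theorem \ref{thm:A} imply that $jU\in\T_{\le0}$ for all $U$, so we assume this. Then $G$ is left t-exact and $F$ is right t-exact. For $X\in\T$ and $N\in\Mod(H^0\uu)$, put
\[
\Gamma X=H^0(GX)=\T(j(-),X),\qquad QN=H^0_t(FN).
\]
The functor $Q$ is left adjoint to $\Gamma|_{\T^\heartsuit}$, so it preserves colimits. Right t-exactness of $F$ gives a natural morphism
\[
\theta_M\colon QH^0(M)\cong H^0_t(F\tau_{\le0}M)\longrightarrow H^0_t(FM),\qquad M\in\D(\uu).
\]
We use it to identify $Qy_U$ with $H^0_t(jU)$. Composing $\theta_{GX}$ with $H^0_t$ of the counit gives
\[
e_X\colon Q\Gamma X\longrightarrow H^0_t(X).
\]
Let $\eta$ be the unit of $F\dashv G$. Naturality and the triangle identities give
\begin{equation}\label{eq:compat}
e_{FM}\circ QH^0(\eta_M)=\theta_M,\qquad e_X\circ Q(x)=H^0_t(x)
\end{equation}
for $x\in\T(jU,X)=\Hom(y_U,\Gamma X)$. For $M=h_U[n]$ we have $H^0(\eta_M)=j^n_U$.

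\begin{lemma}\label{lem:negligible}
If $N$ is negligible, then $QN=0$. The converse holds if $Q$ is exact.
\end{lemma}
\begin{proof}
The maps $Q(z)$, for $z\colon y_V\to N$, are jointly epimorphic. If $z$ is killed by a cover, then $Q(z)=0$. This proves the first claim. Conversely, let $Q$ be exact and $QN=0$. If $K$ is the kernel of $z\colon y_V\to N$, then $QK\to Qy_V$ is onto. So the elements of $K$ form a cover which kills $z$.
\end{proof}

\subsubsection{The key lemma}
In the next two lemmas we assume (G), (F) and (FF). For a finite sum $P=\bigoplus y_{U_i}$ and $W=\bigoplus jU_i$, the map $\varphi\colon P\to\Gamma W$ induced by $j$ then has negligible kernel and cokernel. Moreover, $e_W\circ Q(\varphi)$ is our identification $QP=H^0_t(W)$. The following argument is a local variant of those in \cite{Mit} and \cite[\S3.3]{GR}.

\begin{lemma}\label{lem:key}
For every $X\in\T$ and every submodule $N\subseteq\Gamma X$, the composite $QN\to Q\Gamma X\to H^0_t(X)$ is a monomorphism. The morphism $e_X$ is invertible.
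\end{lemma}
\begin{proof}
Since $Q$ preserves directed colimits and the heart is AB5, we may assume that $N$ is finitely generated. Choose an epimorphism $p\colon P\to N$ with $P$ as above, and let $K$ be its kernel. It corresponds to a map $x\colon W\to X$ with $\Gamma(x)\varphi=p$. Now $QN$ is the cokernel of $QK\to H^0_t(W)$, and the composite $H^0_t(W)\to QN\to H^0_t(X)$ is $H^0_t(x)$. So we must show that $\ker H^0_t(x)$ lies in the image of $QK$.

By (G), applied to the fibre of $x$, this kernel is the sum of the images of the maps $H^0_t(w)$, where $w\colon jV\to W$ and $xw=0$. Fix such a $w$. Since the cokernel of $\varphi$ is negligible, there are a cover $(v_l\colon V_l\to V)$ and elements $r_l\in P(V_l)$ with $w\circ jv_l=\varphi(r_l)$. Then $p(r_l)=xw\circ jv_l=0$, so $H^0_t(w)H^0_t(jv_l)=Q(r_l)$ factors through $QK$. As $(v_l)$ is a cover, the image of $H^0_t(w)$ lies in that of $QK$.

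Taking $N=\Gamma X$ shows that $e_X$ is a monomorphism. It is an epimorphism by (G) and \eqref{eq:compat}.
\end{proof}

\begin{lemma}\label{lem:exact}
The functor $Q$ is exact, and $\theta_M$ is invertible for all $M\in\D(\uu)$.
\end{lemma}
\begin{proof}
Let $K\subseteq P$, with $P$ a finite sum as above. The kernel of $K\to\varphi(K)$ is negligible, so $QK\cong Q\varphi(K)$ by right exactness. By Lemma \ref{lem:key}, applied to $\varphi(K)\subseteq\Gamma W$, the map $QK\to QP$ is a monomorphism. By AB5, the same holds when $P$ is an arbitrary sum of modules $y_U$. Hence the first left derived functor of $Q$ vanishes, and $Q$ is exact.

Thus $\theta$ is a morphism between cohomological functors which preserve coproducts. The objects $M$ with $\theta_{M[n]}$ invertible for all $n$ form a localizing subcategory, so it suffices to treat $h_U[n]$. For $n>0$, both the source and the target of $\theta_{h_U[n]}$ vanish. For $n\le0$, we have $\theta_{h_U[n]}=e_{jU[n]}\circ Q(j^n_U)$ by \eqref{eq:compat}. The first factor is invertible by Lemma \ref{lem:key}. The second is invertible by (F), (FF) and Lemma \ref{lem:negligible}.
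\end{proof}

\subsubsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:A}]
Assume (G), (F) and (FF). By Lemma \ref{lem:exact}, $H^n_t(FM)\cong QH^n(M)$ for all $n$. As $\theta$ and $e$ are invertible, the counit $FGX\to X$ is invertible on all $H^n_t$. By non-degeneracy, $F$ is t-exact and the counit is invertible.

Conversely, assume that $F$ is t-exact and $G$ is quasi-fully faithful. Condition (G) holds by Lemma \ref{lem:necessary}. The functor $Q$ is exact and $\theta$ and $e$ are invertible. So $Q(j^n_U)$ is invertible by \eqref{eq:compat}, and Lemma \ref{lem:negligible} gives (F) and (FF).
\end{proof}

\subsection{The proof in the general case}\label{sub:proofB}
The conditions of Theorem \ref{thm:B} are necessary by Lemma \ref{lem:necessary}. Assume now (a), (b) and (c). As in Lurie's treatment of the unseparated case, the idea is to use a sufficiently large category of generators.

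By (a) and Lemma \ref{lem:dense}, there is a small full dg-subcategory $\B\subseteq\A$ such that $G_\B$ is quasi-fully faithful and $\B$ is closed, up to isomorphism in $\T$, under shifts, cones and truncations. Put
\[
\U=\B\cap\A_{\le0},\qquad\uu=\tau_{\le0}\U,
\]
and let $F\dashv G$ be induced by the natural dg-functor $\uu\to\A$. Again $G$ is left t-exact and $F$ is right t-exact.

\begin{lemma}\label{lem:trunc}
For $X\in\B$ and $n\in\mathbb Z$, the composite $F\tau_{\le n}GX\to FGX\to X$ identifies its source with $\tau_{\le n}X$.
\end{lemma}
\begin{proof}
By shifting, we may assume $n=0$. Let $U=\tau_{\le0}X\in\U$. Left t-exactness of $G$ gives $\tau_{\le0}GU\cong\tau_{\le0}GX$. By the definition of $\uu$, the unit identifies $h_U$ with $\tau_{\le0}GU$. The claim now follows from the triangle identity for $Fh_U\cong U$.
\end{proof}

\subsubsection{$G$ is quasi-fully faithful}
\begin{proposition}\label{prop:ff}
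The counit $FGX\to X$ is invertible for all $X\in\T$.
\end{proposition}
\begin{proof}
First let $X\in\B$. Since $GX=\colim_n\tau_{\le n}GX$, Lemma \ref{lem:trunc} shows that the cone of the counit is a sequential colimit of the objects $\tau_{>n}X$. It lies in every $\T_{\ge m}$ by (c), so it vanishes by (b).

Next, write $G=\Res\circ\,G_\B$, where $\Res\colon\Ddg(\B)\to\Ddg(\uu)$ is restriction. The unit of $F_\B\dashv G_\B$ gives a morphism $\Res\to GF_\B$, with adjoint $\nu\colon F\Res\to F_\B$. Under the isomorphism $F_\B G_\B X\cong X$, the map $\nu_{G_\B X}$ is the counit $FGX\to X$. By the first paragraph, $\nu$ is invertible on representable $\B$-modules. Its source and target are exact and preserve coproducts, so $\nu$ is invertible everywhere.
\end{proof}

\subsubsection{$F$ is left t-exact}
\begin{proposition}\label{prop:lex}
If $M\in\D(\uu)_{\ge0}$, then $FM\in\T_{\ge0}$.
\end{proposition}
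\begin{proof}
We have $M=\colim_n\tau_{\le n}M$, and $\tau_{\le n}M$ is a finite extension of the objects $H^i(M)[-i]$ with $0\le i\le n$. Every $H^0\uu$-module is a directed colimit of finitely presented ones, and this colimit is also a homotopy colimit. So, by (c), we may assume that $M$ is a finitely presented $H^0\uu$-module. As $\U$ is closed under finite sums, $M$ is the cokernel of a map $y_V\to y_U$.

Let $N$ be the fibre of the corresponding map $h_V\to h_U$. Then $\tau_{\ge1}N=M[-1]$, and $X=FN$ lies in $\B$ up to isomorphism. The cones of the units of $h_V$ and $h_U$ lie in $\D(\uu)_{\ge1}$. The cone of the unit $N\to GX$ is the fibre of a map between these, so it lies there too. Hence $\tau_{\le0}N\cong\tau_{\le0}GX$. By Lemma \ref{lem:trunc}, the map $F\tau_{\le0}N\to FN$ is the truncation map $\tau_{\le0}X\to X$. Therefore $FM[-1]\cong\tau_{\ge1}X$.
\end{proof}

\subsubsection{Conclusion}
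Propositions \ref{prop:ff} and \ref{prop:lex} prove Theorem \ref{thm:B}.

\begin{proof}[Proof of Corollary \ref{cor:giraud}]
Lemma \ref{lem:necessary} gives $(1)\Rightarrow(2)$, and Remark \ref{rem:recover} gives $(2)\Rightarrow(1)$. Lemma \ref{lem:Hcolim} and Theorem \ref{thm:B} give $(3)\Rightarrow(1)$.

For $(1)\Rightarrow(3)$, let $F$ be the localization. The heart is Grothendieck by (2). By non-degeneracy, $\ker F$ is the kernel of $M\mapsto(H^n_tFM)_{n\in\mathbb Z}$. This is a functor between presentable $\infty$-categories which preserves directed colimits, by Lemma \ref{lem:Hcolim}. So $\ker F$ is accessible \cite[Proposition 5.4.6.6]{HTT}, and thus it is a localizing subcategory generated by a set. The quotient $\T$ of $\D(\uu)$ by such a subcategory is well generated \cite[Theorem 7.2.1]{Kra}.
\end{proof}

\subsection{The proof of the independence result}\label{sub:proofC}

\subsubsection{Reduction to a universal chain}
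Let $\A$ be as in Theorem \ref{thm:C}(1). We use two standard facts about a diagram $Y$ indexed by a poset $(S,\prec)$.

First, the colimit over an increasing union of subposets is the colimit of the partial colimits \cite[\S4.2.3]{HTT}. Second, if $S'$ is obtained from $S$ by deleting a set of maximal elements, then
\begin{equation}\label{eq:cells}
\cone\Bigl(\colim_{S'}Y\to\colim_SY\Bigr)\cong\bigoplus_{s\in S\setminus S'}\cone\Bigl(\colim_{t\prec s}Y_t\to Y_s\Bigr).
\end{equation}
Indeed, the nerve of $S$ is obtained from that of $S'$ by attaching a cone on the nerve of $\{t\prec s\}$ for each deleted $s$, so \cite[Proposition 4.4.2.2]{HTT} applies.

An infinite directed poset is the union of a well-ordered chain of directed subposets of smaller cardinality \cite[Lemma 1.6]{AR}. By induction on cardinality, closure of $\T_{\ge0}$ under ordinal-indexed colimits would imply closure under directed colimits. So the least ordinal $\lambda$ in Theorem \ref{thm:C}(1) exists. Passing to cofinal subsets shows that it is an infinite regular cardinal.

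Fix a chain $X=(X_\alpha)_{\alpha<\lambda}$ in $\A_{\ge0}$ whose colimit is not in $\T_{\ge0}$. By Lemma \ref{lem:Hcolim}, the colimit has no cohomology in negative degrees. Consequently
\begin{equation}\label{eq:unbounded}
\colim_\lambda X\notin\T_{\ge-d}\qquad\text{for every }d\ge0.
\end{equation}

Let $\I$ be the derived dg-category of inverse systems of dg-$\kk$-modules indexed by $\lambda$, with its canonical t-structure. Let $P_\alpha$ be the representable system, equal to $\kk$ on $[0,\alpha]$ and zero elsewhere. These systems form a chain $P$. By the argument of Lemma \ref{lem:adjoint}, the functor $Y\mapsto(\A(X_\alpha,Y))_\alpha$ has a left adjoint $\Psi\colon\I\to\A$, and $\Psi P\cong X$. For $d\ge0$, put
\[
\W_d=\{E\in\I_{\le0}:\Hom(E,N)=0\text{ for all }N\in\I_{\le-d-1}\},
\]
where $\Hom$ is taken in the homotopy category. Clearly $P_\alpha\in\W_0$ and $\W_d\subseteq\W_{d+1}$. The cone of a map from an object of $\W_d$ to an object of $\W_{d+1}$ lies in $\W_{d+1}$.

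Part (1) of the next lemma is a form of the lemmas of Auslander and Eklof. Part (3) is the classical bound on the projective dimension of a direct limit, cf.\ \cite{Oso}.

\begin{lemma}\label{lem:W}\leavevmode
\begin{enumerate}
\item Let $(E_\alpha)_{\alpha\le\mu}$ be a continuous chain with $E_0=0$. If $\cone(E_\alpha\to E_{\alpha+1})\in\W_d$ for all $\alpha<\mu$, then $E_\mu\in\W_d$.
\item $\Psi(\W_d)\subseteq\T_{\ge-d}$.
\item If $Z\subseteq\lambda$ has cofinality at most $\aleph_n$, with $n<\omega$, then $\colim_ZP\in\W_{n+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The aisle $\I_{\le0}$ is closed under extensions and colimits, so it contains $E_\mu$. Let $f\colon E_\mu\to N$ with $N\in\I_{\le-d-1}$. We construct compatible null-homotopies of the maps $f|_{E_\alpha}$ by recursion. The obstruction to extending from $E_\alpha$ to $E_{\alpha+1}$ lies in $\Hom(\cone(E_\alpha\to E_{\alpha+1}),N)=0$. At limit stages we use continuity.

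(2) Let $E\in\W_d$. We construct objects $0=E^{-1}\to E^0\to E^1\to\cdots$ over $E$ such that $Z^m=\cone(E^m\to E)$ lies in $\I_{\le-m-1}$. Given $E^{m-1}$, choose a map $\bigoplus_iP_{\alpha_i}[m]\to Z^{m-1}$ which is onto on $H^{-m}$, and let $E^m$ be its pullback along $E\to Z^{m-1}$. The cone of $E^{m-1}\to E^m$ is then $\bigoplus_iP_{\alpha_i}[m]$. Since the t-structure on $\A$ is smashing, $\Psi E^d\in\T_{\ge-d}$. The map $E\to Z^d$ is zero, so $E$ is a retract of $E^d$.

(3) If $Z$ is empty or has a largest element, the colimit is in $\W_0$. Otherwise, by induction on $n$ and cofinality, we may assume that $Z$ has order type $\omega_n$. The colimits over its proper initial segments are then in $\W_n$. Filter $Z$ by these segments and apply \eqref{eq:cells} and (1).
\end{proof}

\subsubsection{The cardinal $\lambda$ is Mahlo in $L$}
A \emph{tree} is a poset in which the predecessors of each element are well-ordered. The height of an element is the order type of its set of predecessors. The height of a tree is the least ordinal exceeding the heights of all its elements.

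\begin{lemma}\label{lem:tree}
Let $S$ be a tree of height less than $\lambda$, and let $Y$ be an $S$-indexed diagram in $\A_{\ge0}$. Then $\colim_SY\in\T_{\ge-1}$.
\end{lemma}
\begin{proof}
Let $Y^\xi$ be the colimit over the elements of height less than $\xi$. We show by induction that $Y^\xi\in\T_{\ge-1}$ for $\xi<\lambda$. At limit stages this follows from the minimality of $\lambda$. The same minimality gives $\colim_{t\prec s}Y_t\in\T_{\ge0}$ for all $s$. By \eqref{eq:cells}, the cone of $Y^\xi\to Y^{\xi+1}$ is thus a coproduct of objects of $\T_{\ge-1}$, and so lies in $\T_{\ge-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}\textup{(1)}]
By \eqref{eq:unbounded} and Lemma \ref{lem:W}(2) and (3), $\lambda$ is not one of the $\aleph_n$. As $\lambda$ is regular, $\lambda>\aleph_\omega$.

Suppose that $\lambda$ is not Mahlo in $L$. Lemma \ref{lem:square} gives a partial order $\prec$ on $\lambda$, contained in the usual order, with the following properties.
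\begin{itemize}
\item[(i)] The poset $(\lambda,\prec)$ is a disjoint union of trees, each of height less than $\lambda$.
\item[(ii)] If $\{\beta\prec\alpha\}$ is not cofinal in $\alpha$, then this set is empty or has a largest element, and $\alpha$ has cofinality at most $\omega$.
\end{itemize}
By (i), Lemma \ref{lem:tree} and the smashing property, $\colim_{(\lambda,\prec)}X\in\T_{\ge-1}$. For $\alpha\le\lambda$, put
\[
E_\alpha=\cone\Bigl(\colim_{(\alpha,\prec)}P\to\colim_{(\alpha,<)}P\Bigr).
\]
This is a continuous chain with $E_0=0$. Applying \eqref{eq:cells} to both orders and then the octahedral axiom, we get
\[
\cone(E_\alpha\to E_{\alpha+1})\cong\cone\Bigl(\colim_{\beta\prec\alpha}P_\beta\to\colim_{\beta<\alpha}P_\beta\Bigr)[1].
\]
This vanishes if $\{\beta\prec\alpha\}$ is cofinal in $\alpha$. Otherwise, by (ii) and Lemma \ref{lem:W}(3), the two colimits lie in $\W_0$ and $\W_1$ respectively, so the shifted cone lies in $\W_2$. By Lemma \ref{lem:W}(1) and (2), $\Psi E_\lambda\in\T_{\ge-2}$. The triangle
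\[
\colim_{(\lambda,\prec)}X\longrightarrow\colim_\lambda X\longrightarrow\Psi E_\lambda
\]
now gives $\colim_\lambda X\in\T_{\ge-2}$, contradicting \eqref{eq:unbounded}.
\end{proof}

\subsubsection{Derived limits over a weakly compact cardinal}
From now on, $\lambda$ denotes an arbitrary infinite regular cardinal. Write $[H]^r$ for the set of $r$-element subsets of $H\subseteq\lambda$, viewed as increasing tuples. For an inverse system $Y$ of abelian groups indexed by $\lambda$, put
\[
C^n(H,Y)=\prod_{\sigma\in[H]^{n+1}}Y(\min\sigma).
\]
The differential is the alternating sum over the faces of $\sigma$, with values transported to $Y(\min\sigma)$. The complex $C^\bullet(\lambda,Y)$ computes $\Rlim Y$. For cofinal $H$, the restriction map $C^\bullet(\lambda,Y)\to C^\bullet(H,Y)$ is a quasi-isomorphism \cite[\S\S1, 4]{CUJ}.

If $\lambda$ is weakly compact, every colouring of $[\lambda]^r$ with fewer than $\lambda$ colours is constant on $[H]^r$ for some cofinal $H$ \cite[Theorem 7.8]{Kan}. The idea of using this property to control the supports of cocycles comes from \cite{BLH,BBM}, which treat systems indexed by ${}^\omega\omega$ in a forcing extension.

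\begin{proposition}\label{prop:additive}
Let $\lambda$ be weakly compact, and let $(Y^i)_{i\in J}$ be any family of inverse systems of abelian groups indexed by $\lambda$. Then the natural map
\[
\bigoplus_{i}\lim\nolimits^nY^i\longrightarrow\lim\nolimits^n\bigoplus_iY^i
\]
is bijective for every $n\ge0$.
\end{proposition}
\begin{proof}
Injectivity is seen by projecting to the summands. For surjectivity, let $f=(f_i)$ be an $n$-cocycle with values in $\bigoplus_iY^i$. It suffices to find a cofinal $H$ and a finite $J_0\subseteq J$ such that $(f_i)_{i\notin J_0}$ restricts to a coboundary on $H$.

Each $f(\sigma)$ has finite support. Choose a cofinal $H$ on which the support has constant size $m$, and list its elements as $s_1(\sigma),\dots,s_m(\sigma)$. Applying Lemma \ref{lem:canonical} $m$ times and shrinking $H$, we find sets of positions $v_1,\dots,v_m\subseteq\{0,\dots,n\}$ such that
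\[
s_p(\sigma)=s_p(\sigma')\iff\sigma|v_p=\sigma'|v_p\qquad(\sigma,\sigma'\in[H]^{n+1}).
\]
Let $J_0$ be the finite set of values of the constant functions $s_p$, that is, those with $v_p=\emptyset$.

For $i\notin J_0$, call $\sigma|v_p$ an \emph{address} of $i$ if $s_p(\sigma)=i$. We have three facts.
\begin{itemize}
\item Each $i\notin J_0$ has at most $m$ addresses, and they are nonempty finite sets.
\item Each finite set is an address of at most $m$ indices.
\item If $f_i(\sigma)\ne0$, then $\sigma$ contains an address of $i$.
\end{itemize}
Choose $b_i\in H$ larger than every element of every address of $i$. Then
\begin{equation}\label{eq:tail}
f_i(\sigma)=0\qquad\text{whenever }\sigma\in[H]^{n+1}\text{ and }\min\sigma\ge b_i.
\end{equation}
If $n=0$, the cocycle condition and \eqref{eq:tail} give $f_i=0$ on $H$, and we are done.

Let $n\ge1$, and extend $f_i$ to an alternating function on all tuples. For $\tau\in[H]^n$, define $g_i(\tau)\in Y^i(\min\tau)$ by
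\[
g_i(\tau)=\begin{cases}f_i(b_i,\tau)&\text{if }\min\tau<b_i,\\0&\text{otherwise.}\end{cases}
\]
We claim that $dg_i=f_i$. If $\min\sigma\ge b_i$, both sides vanish at $\sigma$. If $\min\sigma<b_i$, transport all values to $Y^i(\min\sigma)$. By \eqref{eq:tail}, the equality $g_i(\tau)=f_i(b_i,\tau)$ then holds for every face $\tau$ of $\sigma$. Hence $0=df_i(b_i,\sigma)=f_i(\sigma)-dg_i(\sigma)$.

Finally, if $g_i(\tau)\ne0$, then $\tau\cup\{b_i\}$ contains an address of $i$. By the choice of $b_i$, this address is contained in $\tau$. For fixed $\tau$ this happens for only finitely many $i$. So $(g_i)_{i\notin J_0}$ is a cochain with values in the direct sum, and its coboundary is $(f_i)_{i\notin J_0}$.
\end{proof}

\subsubsection{The counterexample}
Let $R=H^0(\kk)$. For an ordinal $\mu$, let $\mathfrak S_\mu$ be the Grothendieck category of inverse systems of $R$-modules indexed by $\mu$. It is the module category of the $R$-linearization of the poset $\mu$. Let $R_\alpha\in\mathfrak S_\lambda$ be the projective system equal to $R$ on $[0,\alpha]$ and zero elsewhere. The union of the $R_\alpha$ is the constant system $\underline R$. Since $R_\alpha$ vanishes on a cofinal set, we have
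\begin{equation}\label{eq:lims}
\Rlim R_\alpha=0,\qquad\lim\underline R=R\ne0.
\end{equation}

Let $\A_\lambda$ be the derived dg-category of $\mathfrak S_{\lambda+1}$. Its homotopy category $\T$ is compactly generated. The restriction $X\mapsto X|_\lambda$ has a fully faithful right adjoint $\rho\colon\D(\mathfrak S_\lambda)\to\T$, with $(\rho Y)|_\lambda=Y$ and $(\rho Y)(\lambda)=\Rlim Y$. Put
\[
\T_{\le0}=\{X:X|_\lambda\in\D(\mathfrak S_\lambda)_{\le0}\},\qquad\T_{\ge0}=\rho\bigl(\D(\mathfrak S_\lambda)_{\ge0}\bigr).
\]

\begin{proposition}\label{prop:example}
This is a right non-degenerate t-structure with heart $\mathfrak S_\lambda$ and a set of generators, and $H^0_t$ preserves coproducts. It is not homotopically smashing. It is smashing if $\lambda$ is weakly compact.
\end{proposition}
\begin{proof}
Orthogonality follows from the adjunction. For any $X$, the fibre of $X\to\rho\,\tau_{\ge1}(X|_\lambda)$ lies in $\T_{\le0}$. So we have a t-structure. Restriction identifies its heart with $\mathfrak S_\lambda$ and $H^0_t(X)$ with $H^0(X|_\lambda)$. Hence $H^0_t$ preserves coproducts, and the representable systems at the ordinals $\alpha<\lambda$ are generators. An object of $\bigcap_n\T_{\ge n}$ has the form $\rho Y$ with $Y$ acyclic, so it is zero.

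By \eqref{eq:lims}, the objects $\rho R_\alpha\in\T_{\ge0}$ vanish at $\lambda$. Their colimit also vanishes at $\lambda$, and it restricts to $\underline R$. Since $\Rlim\underline R\ne0$, it is not in the essential image of $\rho$. Thus the t-structure is not homotopically smashing.

Let $\lambda$ be weakly compact, and let $Y^i$ be complexes of systems concentrated in nonnegative degrees. By Proposition \ref{prop:additive}, the map of first quadrant double complexes
\[
\bigoplus_iC^\bullet(\lambda,Y^i)\longrightarrow C^\bullet\Bigl(\lambda,\bigoplus_iY^i\Bigr)
\]
is a quasi-isomorphism in the $C^\bullet$-direction, and hence on total complexes. Therefore $\bigoplus_i\rho Y^i\cong\rho\bigl(\bigoplus_iY^i\bigr)$, and the t-structure is smashing.
\end{proof}

This proves Theorem \ref{thm:C}(2).

\begin{remark}
The category $\A_\omega$ satisfies every assumption of \cite[Setup 3.1.1]{GR} except non-degeneracy, and it is right non-degenerate. By Lemma \ref{lem:necessary} it is not a t-exact localization of any $\Ddg(\uu)$. So, already in ZFC, the word ``smashing'' in (GP) cannot be weakened to ``$H^0_t$ preserves coproducts''.
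\end{remark}

\subsection{An application: coderived categories}\label{sub:application}
Coderived categories are a standard source of degenerate t-structures, and they have two definitions. A complex of modules is \emph{Becker-coacyclic} if every map from it to a complex of injectives is null-homotopic. It is \emph{Positselski-coacyclic} if it lies in the localizing subcategory of the homotopy category generated by the totalizations of short exact sequences of complexes. Whether the two notions ever differ is stated as an open question in the introduction of \cite{PS}. That paper also proves that Becker-coacyclic complexes in a Grothendieck category are closed under directed colimits.

\begin{theorem}
If there is a weakly compact cardinal, then there are a ring $\Lambda$ and a complex of $\Lambda$-modules which is Becker-coacyclic but not Positselski-coacyclic.
\end{theorem}
\begin{proof}
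Let $\lambda$ be weakly compact. Let $\Lambda$ be obtained by adjoining a unit to the category algebra over $R$ of the poset $\lambda$, and let $e_\alpha\in\Lambda$ be the idempotent of $\alpha$. The functors
\[
\iota\colon\mathfrak S_\lambda\to\Mod(\Lambda),\quad Y\mapsto\bigoplus_\alpha Y(\alpha),\qquad\quad\pi\colon\Mod(\Lambda)\to\mathfrak S_\lambda,\quad N\mapsto(Ne_\alpha)_\alpha
\]
are exact and preserve colimits, and $\pi\iota\cong\mathrm{id}$. Consider the augmented bar complex
\[
Z=\Bigl(\cdots\to\bigoplus_{\alpha_0<\alpha_1}R_{\alpha_0}\to\bigoplus_{\alpha_0}R_{\alpha_0}\to\underline R\Bigr),
\]
with $\underline R$ in degree $0$. It is the union of the subcomplexes $Z_\beta$ which use only indices at most $\beta$ and end in $R_\beta$. At $\gamma\le\beta$, the complex $Z_\beta$ is the augmented chain complex of the simplex with vertex set $[\gamma,\beta]$, and at $\gamma>\beta$ it is zero. So $Z_\beta$ is an acyclic, bounded above complex of projectives, and is contractible. Hence $\iota Z$ is Becker-coacyclic.

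For a complex $N$ of $\Lambda$-modules, let $\Phi N$ be the direct sum totalization of the double complex $C^p(\lambda,\pi N^q)$. This is a dg-functor which preserves short exact sequences, so it sends their totalizations to acyclic complexes. A map of such double complexes which is a quasi-isomorphism for each fixed $q$ induces a quasi-isomorphism on direct sum totalizations. Indeed, these are the increasing unions of the totalizations of the quadrants $p\ge0$, $q\ge-m$.

By Proposition \ref{prop:additive}, $\Phi$ therefore preserves coproducts up to quasi-isomorphism. So it sends every Positselski-coacyclic complex to an acyclic one. By the same proposition and \eqref{eq:lims}, $\Rlim$ vanishes on every term of $Z$ except $\underline R$. Hence $\Phi\iota Z$ is quasi-isomorphic to $\Rlim\underline R$, which is not acyclic.
\end{proof}

\appendix
\section{Two combinatorial lemmas}\label{app}

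The first lemma is the canonical partition theorem of Erd\H os and Rado \cite{ER}, whose proof is well known to extend to weakly compact cardinals. For an increasing tuple $\sigma$ and a set of positions $v$, we write $\sigma|v$ for the set of entries of $\sigma$ in those positions.

\begin{applemma}\label{lem:canonical}
Let $\lambda$ be weakly compact, and let $s$ be any function on $[\lambda]^r$. There are a cofinal $H\subseteq\lambda$ and a set of positions $v$ such that, for $\sigma,\sigma'\in[H]^r$, we have $s(\sigma)=s(\sigma')$ if and only if $\sigma|v=\sigma'|v$.
\end{applemma}
\begin{proof}
Colour each $2r$-tuple by the pattern of equalities among the values of $s$ on its $r$-element subsets. There are finitely many colours, so there is a cofinal homogeneous set $H_0$. For $\sigma,\sigma'\in[H_0]^r$, whether $s(\sigma)=s(\sigma')$ then depends only on the relative order of their entries. Let $v$ be the set of positions $p$ such that changing only the $p$-th entry of a tuple in $[H_0]^r$ changes the value of $s$. By homogeneity, this does not depend on the tuples.

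Suppose that $\sigma|v=\sigma'|v$. Raise the entries of both tuples to their coordinatewise maximum, one at a time and starting from the last. Only positions outside $v$ are changed, so $s(\sigma)=s(\sigma')$.

Let $H$ consist of the elements with limit index in the increasing enumeration of $H_0$. Suppose that $\sigma,\sigma'\in[H]^r$ and $s(\sigma)=s(\sigma')$. Move every entry of $\sigma'$ in a position outside $v$ two steps up in $H_0$. This gives $\sigma''$ with $s(\sigma'')=s(\sigma)$ and $\sigma''\cap H=\sigma'|v$. If an entry of $\sigma|v$ were not in $\sigma''$, we could move it one step up in $H_0$ without changing the relative order of $\sigma$ and $\sigma''$. This would leave $s(\sigma)$ unchanged, contrary to the definition of $v$. Hence $\sigma|v\subseteq\sigma'|v$, and the two sets are equal.
\end{proof}

For a set of ordinals $C$, let $\operatorname{acc}(C)$ be the set of its limit points below $\sup C$. We use Jensen's \emph{global square} theorem, see \cite[\S5]{Jen} and \cite[Chapter VI]{Dev}. It states that in $L$ one can assign to each singular limit ordinal $\alpha$ a club (closed unbounded set) $C_\alpha\subseteq\alpha$ of order type less than $\alpha$, so that every $\beta\in\operatorname{acc}(C_\alpha)$ is singular and satisfies $C_\beta=C_\alpha\cap\beta$.

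\begin{applemma}\label{lem:square}
Let $\lambda$ be an uncountable regular cardinal which is not Mahlo in $L$. There is a partial order $\prec$ on $\lambda$, contained in the usual order, with the following properties.
\begin{itemize}
\item[(i)] The poset $(\lambda,\prec)$ is a disjoint union of trees, each of height less than $\lambda$.
\item[(ii)] If $\{\beta\prec\alpha\}$ is not cofinal in $\alpha$, then this set is empty or has a largest element, and $\alpha$ has cofinality at most $\omega$.
\end{itemize}
\end{applemma}
\begin{proof}
An order which has these properties in $L$ has them in the ambient universe, so we work in $L$. Choose a club $E\subseteq\lambda$ consisting of singular limit ordinals. By recursion on limit ordinals $\alpha<\lambda$, we define a club $D_\alpha\subseteq\alpha$ and a label $\ell(\alpha)<\lambda$ such that $D_\alpha$ has order type at most $\ell(\alpha)$ and
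\begin{equation}\label{eq:coherent}
D_\beta=D_\alpha\cap\beta\quad\text{and}\quad\ell(\beta)=\ell(\alpha)\qquad\text{for all }\beta\in\operatorname{acc}(D_\alpha).
\end{equation}

\emph{Case 1: $E\cap\alpha$ is bounded in $\alpha$.} Let $D_\alpha$ be the open interval between $\sup(E\cap\alpha)$ and $\alpha$, and let $\ell(\alpha)=\min(E\setminus\alpha)$. Every limit ordinal in $D_\alpha$ is again in Case 1, with the same left endpoint and the same label.

\emph{Case 2: $\alpha\in\operatorname{acc}(E)$ and $C_\alpha\cap E$ is unbounded in $\alpha$.} Let $e\colon\xi\to C_\alpha\cap E$ be the increasing enumeration. It is continuous, and $\xi<\alpha$ is a limit ordinal. Put $D_\alpha=e[D_\xi]$ and $\ell(\alpha)=\ell(\xi)$. Any $\beta\in\operatorname{acc}(D_\alpha)$ equals $e(\zeta)$ for some $\zeta\in\operatorname{acc}(D_\xi)$. Then $C_\beta\cap E=C_\alpha\cap E\cap\beta$, so $\beta$ is in Case 2 with enumeration $e|_\zeta$. Thus \eqref{eq:coherent} for $\alpha$ follows from \eqref{eq:coherent} for $\xi$.

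\emph{Case 3: $\alpha\in\operatorname{acc}(E)$ and $C_\alpha\cap E$ is bounded in $\alpha$.} Two clubs in $\alpha$ have bounded intersection, so $\alpha$ has cofinality $\omega$. Let $D_\alpha$ be a cofinal subset of order type $\omega$, and put $\ell(\alpha)=\omega$. Condition \eqref{eq:coherent} is vacuous.

Define $\beta\prec\alpha$ if $\alpha$ is a limit ordinal and $\beta\in\operatorname{acc}(D_\alpha)$. By \eqref{eq:coherent}, this is a tree order and comparable elements have equal labels. The ordinals with label $\ell$ form a tree of height at most $\ell+1$, and the non-limit ordinals are isolated. This proves (i).

Property (ii) is clear for non-limit $\alpha$. If $\alpha$ is a limit and $\operatorname{acc}(D_\alpha)$ is bounded in $\alpha$, then this closed set is empty or has a largest element. The part of $D_\alpha$ above it has order type $\omega$, so $\alpha$ has cofinality $\omega$.
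\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, Cambridge University Press, 1994.
\bibitem{BBM} N.~Bannister, J.~Bergfalk and J.~T.~Moore, \emph{On the additivity of strong homology for locally compact separable metric spaces}, arXiv:2008.13089.
\bibitem{BLH} J.~Bergfalk and C.~Lambie-Hanson, \emph{Simultaneously vanishing higher derived limits}, arXiv:1907.11744.
\bibitem{Dev} K.~J.~Devlin, \emph{Constructibility}, Springer, 1984.
\bibitem{ER} P.~Erd\H os and R.~Rado, \emph{A combinatorial theorem}, J. London Math. Soc. \textbf{25} (1950).
\bibitem{Gen} F.~Genovese, \emph{Adjunctions of quasi-functors between dg-categories}, Appl. Categ. Structures \textbf{25} (2017).
\bibitem{GR} F.~Genovese and J.~Ramos Gonz\'alez, \emph{A derived Gabriel-Popescu theorem for t-structures via derived injectives}, arXiv:2105.02561.
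\bibitem{CUJ} C.~U.~Jensen, \emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en th\'eorie des modules}, Lecture Notes in Math. 254, Springer, 1972.
\bibitem{Jen} R.~B.~Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972).
\bibitem{Kan} A.~Kanamori, \emph{The higher infinite}, 2nd ed., Springer, 2003.
\bibitem{Kel} G.~M.~Kelly, \emph{Basic concepts of enriched category theory}, Cambridge University Press, 1982.
\bibitem{Kra} H.~Krause, \emph{Localization theory for triangulated categories}, in: Triangulated categories, Cambridge University Press, 2010.
\bibitem{Lak} R.~Laking, \emph{Purity in compactly generated derivators and t-structures with Grothendieck hearts}, arXiv:1804.01326.
\bibitem{Low} W.~Lowen, \emph{A generalization of the Gabriel-Popescu theorem}, J. Pure Appl. Algebra \textbf{190} (2004).
\bibitem{LRG} W.~Lowen and J.~Ramos Gonz\'alez, \emph{On the tensor product of well generated dg categories}, J. Pure Appl. Algebra \textbf{226} (2022).
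\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.
\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.
\bibitem{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.
\bibitem{Mit} B.~Mitchell, \emph{A quick proof of the Gabriel-Popesco theorem}, J. Pure Appl. Algebra \textbf{20} (1981).
\bibitem{Oso} B.~L.~Osofsky, \emph{Upper bounds on homological dimensions}, Nagoya Math. J. \textbf{32} (1968).
\bibitem{ParS} C.~E.~Parra and M.~Saor\'{\i}n, \emph{The HRS tilting process and Grothendieck hearts of t-structures}, arXiv:2001.08638.
\bibitem{GP} N.~Popesco and P.~Gabriel, \emph{Caract\'erisation des cat\'egories ab\'eliennes avec g\'en\'erateurs et limites inductives exactes}, C. R. Acad. Sci. Paris \textbf{258} (1964).
\bibitem{Por} M.~Porta, \emph{The Popescu-Gabriel theorem for triangulated categories}, Adv. Math. \textbf{225} (2010).
\bibitem{PS} L.~Positselski and J.~\v S\v tov\'{\i}\v cek, \emph{Coderived and contraderived categories of locally presentable abelian DG-categories}, arXiv:2210.08237.
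\bibitem{SSV} M.~Saor\'{\i}n, J.~\v S\v tov\'{\i}\v cek and S.~Virili, \emph{t-Structures on stable derivators and Grothendieck hearts}, arXiv:1708.07540.
\bibitem{Toe} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007).
\end{thebibliography}

\end{document}
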